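\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Roman{Theorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Tz}{\mathcal{T}_z}
\newcommand{\X}{\mathsf{X}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\clSpan}{c\ell(\mathbf{Span}_z)}

\title{On the dimension of the set of spans\\ in rational base numeration systems}
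\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the numeration system with rational base $p/q$, the span of a node of the representation tree is the normalised length of the real interval covered by its subtree. Akiyama, Marsault and Sakarovitch showed that the closure of the set of spans is a Cantor set of measure zero when $p>2q-1$, and conjectured that its Hausdorff dimension is
$(\ln(2q-1)-\ln q)/(\ln p-\ln q)$.
We prove this conjecture for every such base, and show that the box and Assouad dimensions take the same value.

More generally, we restrict the tree to any $d\geq 2q-1$ consecutive digits and show that the subtree of every positive integer grows at the exponential rate $d/q$. We also give an upper bound for the restriction to an arbitrary subshift. The proofs rest on a formula for the entropy of the $q$-adic integer defined by a stationary sequence of digits.
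\end{abstract}

\section{Introduction}

This article is about the size of what is left of the representation tree of a rational base numeration system once some digits are forbidden. These systems are due to \citet{AFS}, who applied them to the fractional parts of the powers of a rational number, in the line of \citet{Mahler}. Our motivation is a conjecture of \citet{AMS} on the set of \emph{spans}.

Definitions are postponed to Section~\ref{s.base}, since the underlying question can be stated without them. Let $p>q>1$ be coprime and $z=p/q$. Start from~$1$, multiply by~$z$, round the result both up and down, and repeat. For $z=5/2$ the first generations are
\[
\{1\},\quad \{2,3\},\quad \{5,7,8\},\quad \{12,13,17,18,20\},\quad \{30,32,33,42,43,45,50\}.
\]
A multiple of $q$ has one child and any other integer has two. If each generation were evenly spread among the residues modulo $q$, the population would be multiplied by $2-1/q$ at each step. No such regularity is known along a single line of descent: the equidistribution, modulo the powers of $q$, of the sequences obtained by always rounding up is an open conjecture that would settle Mahler's problem \citep{AEV}. The population as a whole turns out to be more tractable.

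When $p>2q-1$, this genealogy is, after subtracting $1$ from every node, the tree that describes the closure $\clSpan$ of the set of spans. \citet[Theorem~II]{AMS} proved that $\clSpan$ is then a Cantor set of measure zero, whereas it is an interval when $p\leq 2q-1$. They bounded its Hausdorff dimension from above by $\ln 2/\ln z$, with a refinement for $z=5/2$, and conjectured the value that corresponds to the growth rate $2-1/q$. We know of no later progress on this question. Our main result is that the conjecture holds.

\begin{Theorem}\label{t.span}
Let $p>q>1$ be coprime, with $p>2q-1$, and let $z=p/q$. The Hausdorff, box and Assouad dimensions of $\clSpan$ are all equal to
\[
\frac{\ln(2q-1)-\ln q}{\ln p-\ln q}.
\]
The span-words have $(2-1/q)^{k+o(k)}$ distinct prefixes of length $k$.
\end{Theorem}

The dimension is thus $0.4425\ldots$ in base $5/2$ and $0.6028\ldots$ in base $7/3$, where the earlier upper bounds were about $0.60$ and $0.82$.

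Neither the root nor the alphabet of the span-words plays a special role. For a set $D$ of digits, let $N_k(D,n)$ be the number of paths of length $k$ of the representation tree that start from the node $n$ and are labelled over $D$. Let $\Kc(D,n)$ be the set of the real values of the corresponding infinite branches. We call $D$ \emph{branching} if every residue class modulo $q$ contains a digit of $D$, and at most one class contains exactly one. Any set of at least $2q-1$ consecutive digits is branching.

\begin{Theorem}\label{t.digits}
Let $D\subseteq\{0,\ldots,p-1\}$ be a branching set of $d$ digits and let $n\in\N$. If $D\cap q\Z=\{0\}$, assume that $n\neq0$. Then $N_k(D,n)=(d/q)^{k+o(k)}$, and the Hausdorff, box and Assouad dimensions of $\Kc(D,n)$ are equal to $\ln(d/q)/\ln z$.
\end{Theorem}

In the excluded case the only branch is $0^\omega$. The upper bound needs no hypothesis on the digits, and holds for any shift-invariant constraint.

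\begin{Theorem}\label{t.shift}
Let $\X$ be a subshift over $\{0,\ldots,p-1\}$ of topological entropy $h(\X)$, and let $n\in\N$. The real values of the branches from $n$ whose label is in $\X$ form a set of Assouad dimension at most
$\max(0,\,h(\X)-\ln q)/\ln z$.
\end{Theorem}

The three theorems have the same source. The \emph{average} of $N_k(D,n)$ over the residues $n$ modulo $q^k$ is exactly $(d/q)^k$, and the difficulty is to say something about one given $n$. We therefore let the nodes range over the $q$-adic integers, where each infinite word labels a branch from exactly one node, its \emph{origin}. Theorem~\ref{t.origin} states that the origin of a stationary ergodic word has as much entropy as it possibly can. The upper bounds follow by a variational argument. The lower bounds use Theorem~\ref{t.origin} twice more, first to reach most origins and then to reach all of them.

Theorem~\ref{t.origin} is a $q$-adic counterpart of a theorem of \citet{JR} on the projections of ergodic measures onto self-similar subsets of the real line, which they derive from the work of \citet{Shmerkin}. Our proof is direct, but its plan is that of \citet{Hochman}: entropy that is hidden at one scale reappears at finer scales, where it forces an invariance under translations. The induction on the prime factors of $q$ plays the role of the saturated subspaces of \citet{HochmanRd}. Theorem~\ref{t.shift} is a slicing bound of the kind conjectured by \citet{Furstenberg} for two integer bases and proved by \citet{Shmerkin} and \citet{Wu}. On the real line, the separation hypothesis of Hochman's theorem has recently been removed \citep{OpenAI,KK}. These results concern real fractals and none of them is used below. The slicing theorems give upper bounds, whereas Theorem~\ref{t.span} also requires a matching lower bound for one prescribed slice.

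Sections~\ref{s.prelim} and~\ref{s.base} contain the definitions. Theorem~\ref{t.origin} is proved in Section~\ref{s.stat}, Theorem~\ref{t.shift} in Section~\ref{s.upper}, and Theorems~\ref{t.digits} and~\ref{t.span} in Section~\ref{s.lower}. We end with the questions that remain open.

\section{Preliminaries and notation}\label{s.prelim}

\subsection{On words, numbers and dimensions}

Digits are integers. Finite words and $\omega$-words are both indexed from left to right, and $a_i^j$ stands for $a_i\cdots a_j$. A \emph{subshift} $\X$ is a non-empty closed set of $\omega$-words over a finite alphabet that is stable under deletion of the first letter. If $L_k(\X)$ is the set of its prefixes of length $k$, its entropy is $h(\X)=\lim\frac1k\ln|L_k(\X)|$.

We write $\Z_r=\varprojlim\Z/r^k\Z$ for the compact ring of $r$-adic integers; $r$ need not be prime, and $\Z_1=\{0\}$. A divisor $r$ of $q$ is \emph{unitary} if it is coprime to $q/r$. In that case $\Z_q=\Z_r\times\Z_{q/r}$, and $q$ is equal to $r$ times a unit in $\Z_r$.

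The \emph{Assouad dimension} of a bounded set of reals is the infimum of the $s$ such that, for all $0<\delta<\Delta$, each of its subsets of diameter at most $\Delta$ is covered by $O((\Delta/\delta)^s)$ intervals of length $\delta$. The lower and upper box dimensions lie between the Hausdorff and Assouad dimensions. We refer to \citet{Falconer} for the other dimensions and for the mass distribution principle.

\subsection{On entropy}

We use the standard properties of the entropy $H$ and of the mutual information $I$, with natural logarithms \citep{CT,Walters}. If $Y$ takes finitely many values and $\Fc$ is a $\sigma$-algebra, $H_\Fc(Y)$ denotes the entropy of the conditional law of $Y$ given $\Fc$. It is a random variable with mean $H(Y\mid\Fc)$. By concavity,
\begin{equation}\label{e.concave}
\Fc\subseteq\mathcal G\quad\Longrightarrow\quad H_\Fc(Y)\geq\E\big[H_{\mathcal G}(Y)\mid\Fc\big].
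\end{equation}
A stationary process $(a_i)_{i\in\Z}$ over a finite alphabet has an entropy rate $h$, which satisfies
\begin{equation}\label{e.rate}
H(a_1^n)=nh+o(n),\qquad H(a_1^n\mid a_{-\infty}^0)=H(a_1^n\mid a_{n+1}^\infty)=nh .
\end{equation}

\begin{lemma}\label{l.tele}
Let $Y$, $Z$, $c$ be random variables, $Y$ taking finitely many values. For $i\geq0$, let $Y_i$ be a function of $Y$ and $Z_i$ a function of $Z$, such that $Y_{i+1}$ determines $Y_i$ and $Z_{i+1}$ determines $Z_i$. Then, for all $m,n\geq1$,
\[
\sum_{i=0}^{n-1}I(Y_{i+m};Z_{i+m}\mid Y_i,Z_i,c)\leq m\,I(Y;Z\mid c).
\]
\end{lemma}

\begin{proof}
Let $J_i=I(Y_i;Z_i\mid c)$, so that $0\leq J_i\leq I(Y;Z\mid c)$. By the chain rule, the term of index $i$ is at most $J_{i+m}-J_i$, and the sum telescopes.
\end{proof}

\section{Rational base numeration systems}\label{s.base}

Throughout, $p>q>1$ are coprime, $z=p/q$ and $A_p=\{0,\ldots,p-1\}$.

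\subsection{The representation tree and the spans}

The graph $\Tz$ has the nodes $n\in\N$ and the transitions
\[
n\xrightarrow{\;a\;}m\quad\Longleftrightarrow\quad qm=pn+a\qquad(a\in A_p).
\]
Apart from the loop at $0$, it is the representation tree in base $z$. Infinite paths are called \emph{branches}. The real value of an $\omega$-word is
\[
\rho(a_1a_2\cdots)=\sum_{i\geq1}\frac{a_i}{q}\,z^{-i}.
\]
For a subshift $\X\subseteq A_p^\omega$, we denote by $\Kc(\X,n)$ the set of the values $\rho(\w)$ of the $\w\in\X$ that label a branch from $n$. For $D\subseteq A_p$ we write $\Kc(D,n)$ instead of $\Kc(D^\omega,n)$.

Let $\w_n^-$ and $\w_n^+$ be the lexicographically least and greatest labels of a branch from $n$, called the \emph{bottom} and \emph{top} words of $n$. The \emph{span-word} of $n$ is their digitwise difference $\w_n^+\ominus\w_n^-$. The \emph{span} of $n$ is $\rho(\w_n^+)-\rho(\w_n^-)$, and $\mathbf{Span}_z$ is the set of all spans. The following is all we need to know about them.

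\begin{proposition}[{\citealp[Sections~4 and~6.1]{AMS}}]\label{p.ams}
Let $p>2q-1$ and $D_z=\{p-2q+1,\ldots,p-1\}$. The prefixes of the span-words are the words over $D_z$ that label a path of $\Tz$ from $0$, and $\clSpan=\Kc(D_z,0)$.
\end{proposition}

A transition $n\to m$ is labelled in $D_z$ if and only if $|z(n+1)-(m+1)|<1$. This is the rounding process of the introduction.

\subsection{Paths from a $q$-adic integer}

For $x,y\in\Z_q$ and any digit $a$, we still write $x\xrightarrow{a}y$ when $qy=px+a$. A path that starts in $\N$ and is labelled over $A_p$ is a path of $\Tz$. Note that $p$ is a unit of $\Z_q$, so that $z^{-1}\in\Z_q$.

\begin{definition}
For a word $u=a_1\cdots a_k$ and an $\omega$-word $\w=a_1a_2\cdots$, let
\[
[u]=\sum_{i=1}^k a_i\,p^{k-i}q^{i-1}\in\Z,\qquad
\chi(\w)=-\sum_{i\geq1}a_i\,q^{i-1}p^{-i}\in\Z_q,\qquad
\chi(u)=\chi(u0^\omega)=-p^{-k}[u].
\]
We call $\chi(\w)$ the \emph{origin} of $\w$.
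\end{definition}

The map $\chi$ is additive for the digitwise sum, and
\begin{equation}\label{e.chi}
\chi(u\w)=\chi(u)+z^{-|u|}\chi(\w).
\end{equation}

\begin{lemma}\label{l.paths}
\begin{enumerate}
\item For a word $u$ of length $k$, $x\xrightarrow{u}y$ holds if and only if $q^ky=p^kx+[u]$. Hence $u$ labels a path from $x$ if and only if $x\equiv\chi(u)\pmod{q^k}$, and $\w$ labels a branch from $x$ if and only if $x=\chi(\w)$.
\item If the digits of an alphabet $A$ are pairwise incongruent modulo $p$, the integers $[u]$, for $u\in A^k$, are pairwise incongruent modulo $p^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts follow by induction on $k$ from $[va]=p[v]+aq^{k-1}$, where $|v|=k-1$, and from the coprimality of $p$ and $q$.
\end{proof}

\begin{remark}\label{r.blocks}
By Lemma~\ref{l.paths}, a block $u\in A_p^m$ behaves as the single digit $[u]$ in base $z^m=p^m/q^m$, and these digits are pairwise incongruent modulo $p^m$. Cutting an $\omega$-word into blocks does not change its origin.
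\end{remark}

For $x\in\Z_q$, let $N_k(\X,x)$ be the number of words of $L_k(\X)$ that label a path from $x$, and $N_k(D,x)=N_k(D^\omega,x)$. These numbers depend only on $x\bmod q^k$, and
\begin{equation}\label{e.mean}
\sum_{x\bmod q^k}N_k(D,x)=|D|^k .
\end{equation}

\subsection{From paths to intervals}

\begin{lemma}\label{l.cover}
Let $C=(p-1)/(p-q)$ and $n\in\N$. To each path $n\xrightarrow{u}m$ of $\Tz$ of length $k$, associate the interval $J_u=[z^{-k}m-n,\ z^{-k}(m+C)-n]$. Then $\rho(\w)\in J_u$ for every $\w\in uA_p^\omega$. An interval of length $z^{-k}$ meets at most $C+2$ of the intervals $J_u$ with $|u|=k$.
\end{lemma}

\begin{proof}
We have $z^{-k}m=n+\rho(u0^\omega)$, and the digits that follow $u$ contribute between $0$ and $Cz^{-k}$ to $\rho(\w)$. By Lemma~\ref{l.paths}, distinct paths of length $k$ from $n$ end at distinct integers $m$.
\end{proof}

\section{On the origin of a stationary word}\label{s.stat}

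In this section, $A$ is any finite set of integers that are pairwise incongruent modulo $p$, and $(a_i)_{i\in\Z}$ is a stationary process with values in $A$ and entropy rate $h$. By Remark~\ref{r.blocks}, the results also apply to processes of blocks, with $p^m$ and $q^m$ in place of $p$ and $q$.

\subsection{Entropy rates}

Let $x_i=\chi(a_{i+1}a_{i+2}\cdots)$, so that $x_{i-1}\xrightarrow{a_i}x_i$. Let $\Pc_i$ be the $\sigma$-algebra generated by $a_{-\infty}^i$.

\begin{definition}
For a unitary divisor $r$ of $q$, let $x_i^{(r)}$ be the image of $x_i$ in $\Z_r$, and let
\[
\alpha_r=H\big(a_1\mid\Pc_0,\,x_0^{(r)}\big),\qquad\beta_r=h-\alpha_r .
\]
\end{definition}

Thus $\alpha_q$ is the freedom left to the word once its origin is known. Clearly $\alpha_r\geq\alpha_q$ and $\beta_1=0$. By~\eqref{e.chi}, $x_0\bmod r^n$ is a function of $a_1^n$, and
\begin{equation}\label{e.swap}
\text{given $a_1^i$, the residues $x_0\bmod r^{i+m}$ and $x_i\bmod r^m$ determine each other.}
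\end{equation}
The next lemma is the analogue in our setting of the projection entropy formula of \citet{FH}.

\begin{lemma}\label{l.rates}
Let $r$ be a unitary divisor of $q$.
\begin{enumerate}
\item $n\alpha_r=H(a_1^n\mid\Pc_0,x_0^{(r)})\leq H(a_1^n\mid x_0\bmod r^n)=n\alpha_r+o(n)$.
\item $H(x_0\bmod r^n)=n\beta_r+o(n)$. In particular $\beta_r\leq\ln r$.
\item If the process is ergodic, $\frac1nH_{\Pc_0}(x_0\bmod r^n)$ tends to $\beta_r$ in $L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Qc_i$ be generated by $\Pc_i$ and $x_i^{(r)}$. For $i\geq0$ it is also generated by $\Qc_0$ and $a_1^i$, by~\eqref{e.swap}. The chain rule then gives the first equality in (a), and the inequality is clear. By the chain rule, \eqref{e.swap} and stationarity,
\[
H(a_1^n\mid x_0\bmod r^n)=\sum_{i=0}^{n-1}H\big(a_1\mid a_{1-i}^0,\ x_0\bmod r^{n-i}\big).
\]
By martingale convergence, the term of index $i$ tends to $\alpha_r$ when $\min(i,n-i)\to\infty$. This proves (a), and (b) follows from (a) and~\eqref{e.rate}.

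For (c), the chain rule gives
\[
H_{\Pc_0}(a_1^n)=\E\Big[\sum_{i<n}H_{\Pc_i}(a_{i+1})\Bigm|\Pc_0\Big],\qquad
H_{\Qc_0}(a_1^n)=\E\Big[\sum_{i<n}H_{\Qc_i}(a_{i+1})\Bigm|\Qc_0\Big].
\]
By the ergodic theorem, these two variables, divided by $n$, tend in $L^1$ to $h$ and $\alpha_r$. Let $\mathcal R\subseteq\Qc_0$ be generated by $\Pc_0$ and $x_0\bmod r^n$. By~\eqref{e.concave},
\[
H_{\Pc_0}(x_0\bmod r^n)=H_{\Pc_0}(a_1^n)-\E[H_{\mathcal R}(a_1^n)\mid\Pc_0]
\leq H_{\Pc_0}(a_1^n)-\E[H_{\Qc_0}(a_1^n)\mid\Pc_0].
\]
The right-hand side, divided by $n$, tends to $\beta_r$ in $L^1$. The gap in the inequality is non-negative, and its mean $H(a_1^n\mid\mathcal R)-n\alpha_r$ is $o(n)$ by (a).
\end{proof}

\subsection{Sums in a cyclic group}

\begin{lemma}\label{l.sum}
For all integers $r\geq2$, $m\geq1$ and every $\gamma>0$, there is $\varepsilon>0$ with the following property. Let $T$ and $\Theta$ be random variables in $\Z/r^m\Z$ and $Y=T+\Theta$. If
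\[
H(\Theta\bmod r)\geq\gamma\qquad\text{and}\qquad I(\Theta;T)+I(\Theta;Y)\leq\varepsilon,
\]
then $r$ has a unitary divisor $s<r$ such that
$H(Y)>H(Y\bmod s^m)+(m-1)\ln(r/s)$.
\end{lemma}

\begin{proof}
The joint laws with $H(\Theta\bmod r)\geq\gamma$ for which the conclusion fails form a compact set, on which $I(\Theta;T)+I(\Theta;Y)$ is continuous. It is thus enough to prove the conclusion when $\Theta$ is independent of $T$ and independent of $Y$.

In that case, $Y$ has the law of $T+\vartheta$ for every value $\vartheta$ that $\Theta$ takes with positive probability. Two of these values are incongruent modulo $r$, so the law of $Y$ is invariant under the translation by some $g\not\equiv0\pmod r$. Choose a prime power $\ell^e$ that is a unitary divisor of $r$ and does not divide $g$, and let $s=r/\ell^e$. The multiples of $s^mg$ form a group of order at least $\ell^{em-e+1}$, which preserves both $Y\bmod s^m$ and the law of $Y$. Hence
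$H(Y\mid Y\bmod s^m)\geq(em-e+1)\ln\ell>(m-1)\ln\ell^e$.
\end{proof}

\subsection{The entropy of the origin}

\begin{theorem}\label{t.origin}
If the process is ergodic, then $\beta_q=\min(h,\ln q)$, that is, $\alpha_q=\max(0,h-\ln q)$.
\end{theorem}

\begin{proof}
If $\alpha_q=0$, then $h=\beta_q\leq\ln q$ and we are done. Assume that $\alpha_q>0$. We show by induction that $\beta_r=\ln r$ for every unitary divisor $r$ of $q$. This is trivial for $r=1$. Fix $r>1$, and note that $\alpha_r>0$. Until the end of the proof, every $q$-adic integer is replaced by its image in $\Z_r$.

\medskip\noindent\textbf{Step 1: writing $x_j$ as a sum.}
Let $j$ be a large integer and $U=a_1^j$. Let $c\in\{0,\ldots,r^j-1\}$ be the common residue of $x_0$ and $\chi(U)$ modulo $r^j$. Define elements of $\Z_r$ by
\[
t=z^j(x_0-c),\qquad\theta=z^j\big(c-\chi(U)\big),\qquad y=x_j .
\]
Then $y=t+\theta$ by~\eqref{e.chi}. Moreover $t$ is a function of $x_0$, while $c$ and $\theta$ are functions of $U$. Lemma~\ref{l.rates}(a) and~\eqref{e.rate} give
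\begin{equation}\label{e.indep}
\begin{aligned}
I(\theta;t\mid c)&\leq H(U\mid c)-H(U\mid x_0)=o(j),\\
I(\theta;y\mid c)&\leq I(U;a_{j+1}^\infty)=o(j).
\end{aligned}
\end{equation}
Fix an integer $L$ with $2^L>p\,(\max A-\min A)$, and let $n=Lj$. Suppose that two distinct words $u,u'\in A^j$ give the same $c$. The corresponding values of $\theta$ differ by $([u]-[u'])/q^j$. The integer $[u]-[u']$ is non-zero by Lemma~\ref{l.paths}(b), and its absolute value is at most $(\max A-\min A)p^j<r^n$. It is therefore not divisible by $r^n$. Hence
\begin{equation}\label{e.sep}
\text{$c$ and $\theta\bmod r^n$ determine $U$.}
\end{equation}

\medskip\noindent\textbf{Step 2: many scales satisfy the hypotheses of Lemma~\ref{l.sum}.}
Fix $m\geq1$. For $0\leq i<n$, let $\Fc_i$ be generated by $c$, $\theta\bmod r^i$ and $y\bmod r^i$. It is also generated by $c$, $\theta\bmod r^i$ and $t\bmod r^i$, and it is contained in $\Pc_{j+i}$. By~\eqref{e.sep} and Lemma~\ref{l.rates}(a),
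\begin{equation}\label{e.branch}
\sum_{i<n}H(\theta\bmod r^{i+1}\mid\Fc_i)\geq\sum_{i<n}H(\theta\bmod r^{i+1}\mid\theta\bmod r^i,\,x_0)=H(U\mid x_0)\geq j\alpha_r .
\end{equation}
By Lemma~\ref{l.tele} and~\eqref{e.indep}, as $j\to\infty$,
\begin{equation}\label{e.small}
\sum_{i<n}\Big(I(\theta\bmod r^{i+m};t\bmod r^{i+m}\mid\Fc_i)+I(\theta\bmod r^{i+m};y\bmod r^{i+m}\mid\Fc_i)\Big)=o(j).
\end{equation}
Choose $i$ uniformly in $\{0,\ldots,n-1\}$, then an atom of $\Fc_i$ according to its probability. On this atom, $t$ and $\theta$ have constant residues $t_0$ and $\theta_0$ modulo $r^i$. Under the conditional law on the atom, consider
\[
T=r^{-i}(t-t_0)\bmod r^m,\qquad\Theta=r^{-i}(\theta-\theta_0)\bmod r^m,\qquad Y=T+\Theta .
\]
On the atom, $Y\bmod s^m$ and $y\bmod s^{i+m}$ determine each other, for each unitary divisor $s$ of $r$.

Let $\gamma=\alpha_r/(2L)$ and $\kappa=\gamma/(2\ln r)$; neither depends on $m$ or $j$. By~\eqref{e.branch}, the entropy $H(\Theta\bmod r)$, which is at most $\ln r$, has mean at least $2\gamma$ over our random choice. It is thus at least $\gamma$ with probability at least $2\kappa$. By~\eqref{e.small}, the mean of $I(\Theta;T)+I(\Theta;Y)$ tends to $0$. So, for $j$ large, the hypotheses of Lemma~\ref{l.sum} hold with some probability $\kappa'\geq\kappa$.

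\medskip\noindent\textbf{Step 3: comparing entropies.}
To each atom where these hypotheses hold, attach a divisor $s<r$ given by Lemma~\ref{l.sum}. To the other atoms attach $s=r$. Let $G_{i,s}\in\Fc_i$ be the union of the atoms of $\Fc_i$ to which $s$ is attached. On $G_{i,s}$ we have
\[
H_{\Fc_i}(y\bmod r^{i+m})\geq H_{\Fc_i}(y\bmod s^{i+m})+(m-1)\ln(r/s).
\]
By~\eqref{e.concave}, \eqref{e.swap} and Lemma~\ref{l.rates}(c), there is a sequence $\delta_m\to0$, independent of $i$, $j$ and $s$, such that
\[
\E\big[\mathbf 1_{G_{i,s}}H_{\Fc_i}(y\bmod s^{i+m})\big]
\geq\E\big[\mathbf 1_{G_{i,s}}H_{\Pc_{j+i}}(x_{j+i}\bmod s^m)\big]
\geq m\beta_s\,\mathbb P(G_{i,s})-m\delta_m .
\]
By induction $\beta_s=\ln s$ for $s<r$. Summing over $s$ and averaging over $i$, we get
\begin{align*}
\frac1n\sum_{i<n}H(y\bmod r^{i+m}\mid\Fc_i)&\geq m\big(\kappa'\ln r+(1-\kappa')\beta_r\big)-\ln r-rm\delta_m\\
&\geq m\beta_r+m\kappa(\ln r-\beta_r)-\ln r-rm\delta_m .
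\end{align*}
On the other hand, let $b_i=H(x_0\bmod r^i)$. Since $y$ has the law of $x_0$, the term of index $i$ on the left is at most $b_{i+m}-b_i$. The left-hand side is thus at most $m\,b_{n+m}/n$, which tends to $m\beta_r$ as $j\to\infty$, by Lemma~\ref{l.rates}(b). Therefore
\[
\kappa(\ln r-\beta_r)\leq\frac{\ln r}{m}+r\delta_m .
\]
Letting $m\to\infty$ gives $\beta_r=\ln r$. For $r=q$ we obtain $h>\beta_q=\ln q$, as required.
\end{proof}

\section{On the largest subtrees}\label{s.upper}

We now bound the number of paths uniformly in the origin. The passage from paths to stationary processes follows Misiurewicz's proof of the variational principle \citep[see][Chapter~8]{Walters}.

\begin{proposition}\label{p.upper}
Let $\X\subseteq A_p^\omega$ be a subshift and $\overline N_k=\max_{x\in\Z_q}N_k(\X,x)$. Then
\[
\limsup_{k\to\infty}\frac1k\ln\overline N_k\leq\max(0,\,h(\X)-\ln q).
\]
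\end{proposition}

\begin{proof}
For a probability measure $\nu$ on $\X$, let $g_n(\nu)$ be the entropy of the prefix $a_1^n$ conditioned on $\chi(a_1^n)\bmod q^n$. The function $g_n$ is continuous, concave and non-negative. Its value on a mixture of two measures exceeds the corresponding mean of its two values by at most $\ln2$.

The shift-invariant measures on $\X$ form a compact convex set, and each of them defines a stationary process with $h\leq h(\X)$. On this set, Lemma~\ref{l.rates}(a) gives $\alpha_q=\inf_ng_n/n=\lim_ng_n/n$. Hence $\alpha_q$ is affine and upper semicontinuous, and it attains its maximum at an extreme point, that is, at an ergodic measure. By Theorem~\ref{t.origin},
\begin{equation}\label{e.alphamax}
\alpha_q(\nu)\leq\max(0,\,h(\X)-\ln q)\quad\text{for every invariant $\nu$.}
\end{equation}

Given $k$, take $x$ with $N_k(\X,x)=\overline N_k$. Let $W$ be a random element of $\X$ whose prefix $W_1^k$ is uniform among the words counted by $N_k(\X,x)$. Let $\nu_{k,i}$ be the law of $W_{i+1}^\infty$ and $\nu_k=\frac1k\sum_{i<k}\nu_{k,i}$. If $i+n\leq k$, the prefix $W_1^i$ determines the node reached from $x$ after $i$ steps, hence also $\chi(W_{i+1}^{i+n})\bmod q^n$. Thus
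\[
H(W_1^{i+n})-H(W_1^i)=H(W_{i+1}^{i+n}\mid W_1^i)\leq g_n(\nu_{k,i}).
\]
Summing over $0\leq i\leq k-n$ and using concavity, we get
$n\ln\overline N_k-2n^2\ln p\leq k\,g_n(\nu_k)$.

Let $k$ tend to infinity along a sequence that realises the upper limit and along which $\nu_k$ converges. The limit $\nu$ is invariant, and $g_n(\nu)/n\geq\limsup\frac1k\ln\overline N_k$ for every $n$. We conclude with~\eqref{e.alphamax}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.shift}]
Let $s>\max(0,h(\X)-\ln q)/\ln z$, so that $\overline N_k=O(z^{sk})$. By Lemma~\ref{l.cover}, an interval of length $z^{-i}$ meets at most $C+2$ intervals $J_u$ with $|u|=i$. Each such path $u$ has at most $\overline N_k$ continuations labelled in $L_k(\X)$. The part of $\Kc(\X,n)$ that lies in the interval is thus covered by $O(z^{sk})$ intervals of length $Cz^{-i-k}$, uniformly in $i$ and $k$.
\end{proof}

\section{On the growth of restricted subtrees}\label{s.lower}

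In this section, $D\subseteq A_p$ is a set of $d>q$ digits that contains a complete system $B$ of residues modulo $q$. We write $\lambda=d/q$ and $N_k(x)=N_k(D,x)$, and all paths are labelled over $D$. Every node has a child, so $N_k(x)$ is positive and non-decreasing in $k$.

\subsection{Most origins}

By~\eqref{e.mean}, the arithmetic mean of $N_k$ is $\lambda^k$. This could be due to a vanishing proportion of the origins, so we consider the geometric mean. Let
\[
F_k=q^{-k}\sum_{x\bmod q^k}\ln N_k(x).
\]
If $W$ is a random word of $D^k$ such that $\chi(W)\bmod q^k$ is uniform, then
\begin{equation}\label{e.F}
H(W)\leq k\ln q+F_k .
\end{equation}
Equality holds when $W$ is obtained by drawing a residue uniformly, then a path from it uniformly.

\begin{lemma}\label{l.super}
The sequence $F_k/k$ has a limit $\Lambda$, and $0<\Lambda\leq\ln\lambda$.
\end{lemma}

\begin{proof}
By concavity, $\ln N_{k+k'}(x)$ is at least $\ln N_k(x)$ plus the mean of $\ln N_{k'}(y)$ over the endpoints $y$ of the paths of length $k$ from $x$. Let $x$ be uniform modulo $q^{k+k'}$. Given $x\bmod q^k$, the endpoint of each of these paths is uniform modulo $q^{k'}$. Hence $F_{k+k'}\geq F_k+F_{k'}$, and $F_k/k$ tends to its supremum. We have $F_1>0$ since $d>q$, and $F_k\leq k\ln\lambda$ by Jensen's inequality.
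\end{proof}

We show that $\Lambda$ would improve on itself if it were smaller than $\ln\lambda$. Blocks that realise equality in~\eqref{e.F} have entropy to spare. By Theorem~\ref{t.origin}, this surplus keeps the origin almost uniform across gaps left between the blocks, and the gaps can then be filled with almost arbitrary digits.

\begin{proposition}\label{p.most}
$\Lambda=\ln\lambda$.
\end{proposition}

\begin{proof}
Fix a large $j$, and let $l\geq1$ be the largest integer such that $l\ln q<F_j$. Let $u_1,u_2,\ldots$ be independent words of $D^j$ that realise equality in~\eqref{e.F}. For $n\geq1$, put
\[
k=n(j+l),\qquad U=u_10^l\,u_20^l\cdots u_n0^l,\qquad Y=\chi(U)\bmod q^k .
\]
The $nl$ positions occupied by the factors $0^l$ are called \emph{gaps}. The independent blocks $u_t0^l$ have entropy $j\ln q+F_j>\ln q^{j+l}$. Theorem~\ref{t.origin} in base $z^{j+l}$ and Lemma~\ref{l.rates}(b) give
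\begin{equation}\label{e.full}
H(Y)=k\ln q-o(n)\qquad(n\to\infty).
\end{equation}

Write $Y=\sum_{i=1}^kY_iq^{i-1}$ with $0\leq Y_i<q$, and let $\mu_i$ be the conditional law of $Y_i$ given $Y_1^{i-1}$. If $i$ is not a gap, $\mu_i$ is uniform. Indeed, $\chi(u_t)$ is uniform modulo $q^j$ and independent of the earlier blocks. By~\eqref{e.chi}, the $j$ digits of $Y$ at the positions of $u_t$ are therefore uniform given these blocks, which determine all the previous digits of $Y$.

In general, let $\varepsilon_i=1-q\min_b\mu_i(b)$, so that $\mu_i=(1-\varepsilon_i)\,\mathrm{unif}+\varepsilon_i\mu_i'$ for some law $\mu_i'$. Pinsker's inequality gives $\varepsilon_i\leq q\sqrt{\ln q-H(\mu_i)}$. By the Cauchy--Schwarz inequality and~\eqref{e.full},
\begin{equation}\label{e.eps}
\sum_{i=1}^k\E\,\varepsilon_i\leq q\sqrt{k\,(k\ln q-H(Y))}=o(n).
\end{equation}

We now generate $Y$ anew, together with a word $V=V_1\cdots V_k$, one position after the other.
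\begin{itemize}
\item If $i$ is not a gap, draw $Y_i$ uniformly and put $V_i=0$.
\item If $i$ is a gap, toss a coin. With probability $1-\varepsilon_i$, draw independently $Y_i$ uniformly and $V_i$ uniformly in $D$. With probability $\varepsilon_i$, draw independently $Y_i$ according to $\mu_i'$ and $V_i$ uniformly in $B$.
\end{itemize}
Given $Y_1^{i-1}$ and $V_1^{i-1}$, the digit $Y_i$ has law $\mu_i$. So $Y$ has the same law as before, and
\begin{equation}\label{e.V}
H(V\mid Y)=\sum_{i=1}^kH(V_i\mid Y_1^i,V_1^{i-1})\geq\sum_{i\text{ gap}}(1-\E\,\varepsilon_i)\ln d=nl\ln d-o(n).
\end{equation}
The inequality is obtained by conditioning on the coin, and the last equality is~\eqref{e.eps}.

Given $Y_1^{i-1}$ and $V_1^{i-1}$, the residue of $Y+\chi(V)$ modulo $q^i$ is a constant plus $q^{i-1}(Y_i-p^{-i}V_i)$. In each of the above cases, $Y_i-p^{-i}V_i$ is uniform modulo $q$. Hence $Y+\chi(V)$ is uniform modulo $q^k$.

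Finally, draw $U$ according to its conditional law given $Y$, independently of $V$, and let $W$ be the digitwise sum of $U$ and $V$. Then $W\in D^k$, the word $W$ determines $U$ and $V$, and $\chi(W)\equiv Y+\chi(V)$ is uniform modulo $q^k$. By~\eqref{e.F} and~\eqref{e.V},
\[
k\ln q+F_k\geq H(W)=H(U)+H(V\mid Y)\geq n(j\ln q+F_j)+nl\ln d-o(n).
\]
Dividing by $n$ and letting $n\to\infty$, we get $(j+l)\Lambda\geq F_j+l\ln\lambda$. Now let $j\to\infty$. Then $F_j/j\to\Lambda$ and $l/j\to\tau=\Lambda/\ln q>0$. Therefore $(1+\tau)\Lambda\geq\Lambda+\tau\ln\lambda$, that is, $\Lambda\geq\ln\lambda$.
\end{proof}

By Propositions~\ref{p.upper} and~\ref{p.most}, the maximum and the mean of $\frac1m\ln N_m$ both tend to $\ln\lambda$. Hence, for every $\varepsilon>0$, the set
\begin{equation}\label{e.bad}
S_m=\{x\bmod q^m:\ \ln N_m(x)<m(\ln\lambda-\varepsilon)\}\quad\text{satisfies}\quad|S_m|=o(q^m).
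\end{equation}

\subsection{Every origin}

From now on $D$ is branching, which implies the hypotheses made at the beginning of the section.

Suppose that some digit $a_*$ of $D$ is alone in its class modulo $q$, and let $x_*=-a_*/(p-q)\in\Z_q$, so that $x_*\xrightarrow{a_*}x_*$. A node $x$ has a single child $y$ if and only if $x\equiv x_*\pmod q$, and then
\begin{equation}\label{e.repel}
y-x_*=z(x-x_*).
\end{equation}
The subtree of $x_*$ does not grow, and we have to keep away from this point. We put
\[
\Omega=\{x\in\Z_q:\ x\not\equiv x_*\pmod{q^s}\},
\]
where $s$ is a fixed integer, large in terms of $p$. If there is no such digit $a_*$, we put $\Omega=\Z_q$ and $s=0$. In both cases $\Omega$ is compact. Let $M_m(x)$ be the number of paths of length $m$ from $x$ that end in $\Omega$.

\begin{lemma}\label{l.omega}
If $s$ is large enough, then for every $x\in\Omega$:
\begin{enumerate}
\item $M_m(x)$ is positive and non-decreasing in $m$;
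\item $N_m(x)\leq(m+1)M_m(x)$;
\item $M_m(x)\geq2$ when $m\geq s+p+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
This is trivial if $\Omega=\Z_q$, so we assume that $a_*$ exists.

(a) Two children of a node differ by a non-zero integer of absolute value less than $p$. If $q^s\geq p$, at most one of them is outside $\Omega$. An only child of a node of $\Omega$ is in $\Omega$ by~\eqref{e.repel}. So every node of $\Omega$ has a child in $\Omega$.

(b) A node has at most one child outside $\Omega$, and a node outside $\Omega$ has a single child. A path of length $m$ from $x$ is thus determined by its longest prefix that ends in $\Omega$. Hence $N_m(x)\leq\sum_{i\leq m}M_i(x)$, and we apply (a).

(c) By~\eqref{e.repel}, fewer than $s$ steps lead from $x$ to a node with at least two children. If two of these children are in $\Omega$, we conclude with (a). Otherwise one child is congruent to $x_*$ modulo $q^s$, and another to $x_*+g$, where $g$ is an integer with $0<|g|<p$. Let $v<p$ be the largest integer such that $q^v$ divides $g$. By~\eqref{e.repel}, $v$ more steps lead from the latter child to a node congruent to $x_*+z^vg$ modulo $q^{s-v}$. The integer $z^vg$ is not divisible by $q$, so this node has at least two children. Modulo $q^{s-v-1}$, they are of the form
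\[
x_*+\frac{p\,z^vg+a-a_*}{q},\qquad a\in D.
\]
The fraction is an integer bounded in terms of $p$, and it is non-zero because $|a-a_*|<p$. For $s$ large these children are therefore in $\Omega$, and we conclude with (a).
\end{proof}

\begin{proposition}\label{p.every}
For every $\varepsilon>0$, there is $k\geq1$ such that $\ln M_k(x)\geq k(\ln\lambda-3\varepsilon)$ for all $x\in\Omega$.
\end{proposition}

\begin{proof}
We may assume that $3\varepsilon<\ln\lambda$. Let $m\geq s+p+1$. Consider the Markov chain on $\Omega$ that moves from $x$ along a path chosen uniformly among those counted by $M_m(x)$. The set of the labels of these paths depends only on $x\bmod q^{m+s}$. Hence the transition operator $P$ preserves continuous functions, and $f=\ln M_m$ is continuous.

The stationary measures form a non-empty compact convex set, on which $\int f\,d\eta$ attains its minimum at an extreme point $\eta$. The stationary chain $(X_t)_{t\in\Z}$ with marginal $\eta$ is ergodic. Let $U_t\in D^m$ be the label of the path from $X_{t-1}$ to $X_t$. It is a function of these two nodes, so $(U_t)$ is a stationary ergodic process of blocks. By Lemma~\ref{l.paths}, $X_0$ is the origin of $U_1U_2\cdots$. By the Markov property and Lemma~\ref{l.omega}(c),
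\[
H(U_1\mid U_{-\infty}^0,X_0)=H(U_1\mid X_0\bmod q^{m+s})=\int f\,d\eta\geq\ln2 .
\]
By Theorem~\ref{t.origin} in base $z^m$, the entropy rate of $(U_t)$ is $m\ln q+\int f\,d\eta$. This rate is at most
\[
H(U_1)\leq H(X_0\bmod q^{m+s})+\int f\,d\eta\leq H(X_0\bmod q^m)+s\ln q+\int f\,d\eta .
\]
Therefore $H(X_0\bmod q^m)\geq(m-s)\ln q$: the node $X_0$ is uniform modulo $q^m$ up to a loss of entropy that does not depend on $m$.

Let $S_m$ be the set in~\eqref{e.bad}. If it is not empty, then
\[
H(X_0\bmod q^m)\leq\ln2+m\ln q-\eta(S_m)\ln\big(q^m/|S_m|\big),
\]
so that $\eta(S_m)\leq(s\ln q+\ln2)/\ln(q^m/|S_m|)$. Thus $\eta(S_m)$ tends to $0$ as $m\to\infty$. By Lemma~\ref{l.omega}(b), we may fix $m$ so large that
\[
\int f\,d\eta\geq(1-\eta(S_m))\,m(\ln\lambda-\varepsilon)-\ln(m+1)\geq m(\ln\lambda-2\varepsilon).
\]
By the choice of $\eta$, the integral of $f$ is at least $m(\ln\lambda-2\varepsilon)$ for every stationary measure.

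It follows that there is $n\geq1$ such that
\begin{equation}\label{e.unif}
\sum_{t<n}P^tf(x)\geq nm(\ln\lambda-3\varepsilon)\qquad\text{for all $x\in\Omega$.}
\end{equation}
Otherwise, choose for each $n$ a point $x_n$ where~\eqref{e.unif} fails. Any limit point of the measures $\frac1n\sum_{t<n}\delta_{x_n}P^t$ is stationary and gives $f$ an integral of at most $m(\ln\lambda-3\varepsilon)$, a contradiction.

The left-hand side of~\eqref{e.unif} is the entropy of the first $n$ labels of the chain started at $x$. These labels form a path of length $nm$ that ends in $\Omega$, so their entropy is at most $\ln M_{nm}(x)$. We take $k=nm$.
\end{proof}

\subsection{Dimension of the restricted subtrees and of the span-set}

\begin{proof}[Proof of Theorem~\ref{t.digits}]
The subshift $D^\omega$ has entropy $\ln d$. Proposition~\ref{p.upper} gives $N_k(n)\leq\lambda^{k+o(k)}$, and Theorem~\ref{t.shift} bounds the Assouad dimension of $\Kc(D,n)$ by $\ln\lambda/\ln z$.

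If $x_*$ exists, $n=x_*$ means $(p-q)n+a_*=0$, that is, $n=a_*=0$. This is the excluded case. So, by~\eqref{e.repel}, a path of some length $i$ leads from $n$ into $\Omega$.

Fix $\varepsilon>0$, take $k$ from Proposition~\ref{p.every}, and let $b=\lceil\exp(k(\ln\lambda-3\varepsilon))\rceil$. From each node of $\Omega$, select $b$ paths of length $k$ that end in $\Omega$. Concatenating them after the initial path gives $N_{i+tk}(n)\geq b^t$ for all $t$. As $N_k(n)$ is non-decreasing and $\varepsilon$ is arbitrary, $N_k(n)=\lambda^{k+o(k)}$.

Now choose one of the $b$ selected paths uniformly at each stage. The value of the resulting branch is a random point of $\Kc(D,n)$. By Lemma~\ref{l.cover}, it falls in a given interval of length $z^{-i-tk}$ with probability at most $(C+2)b^{-t}$. By the mass distribution principle, the Hausdorff dimension of $\Kc(D,n)$ is at least
\[
\frac{\ln b}{k\ln z}\geq\frac{\ln\lambda-3\varepsilon}{\ln z}.
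\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.span}]
The alphabet $D_z$ consists of $2q-1$ consecutive positive digits. It is therefore branching, and Theorem~\ref{t.digits} applies with $n=0$ and $d=2q-1$. Proposition~\ref{p.ams} identifies $\Kc(D_z,0)$ with $\clSpan$, and $N_k(D_z,0)$ with the number of prefixes of length $k$ of the span-words.
\end{proof}

\section{Conclusion}

Theorem~\ref{t.span} gives the dimension of $\clSpan$ in all the bases where this set is not an interval. The same dimension is found in each of its non-empty relatively open subsets, since such a subset contains an affine copy of some $\Kc(D_z,n)$.

For intervals of digits, the threshold $d\geq2q-1$ of Theorem~\ref{t.digits} is where a problem on individual words begins. Let $q<d\leq2q-2$ and $D=\{0,\ldots,d-1\}$. Proposition~\ref{p.most} still gives the growth rate $d/q$ for most origins. But $\Kc(D,n)$ is a single point if the bottom word of $n$ contains no digit smaller than $d-q$. Extending Theorem~\ref{t.digits} to $D=\{0,\ldots,q\}$ for $q\geq3$ would thus prove that every bottom word contains the digit $0$, which is open \citep[see][]{AEV}.

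Our arguments go through compactness and give no estimate of the terms $o(k)$. In particular, we have not been able to answer the following question.

\begin{problem}
Let $p>2q-1$. Does $(2-1/q)^{-k}N_k(D_z,0)$ tend to a finite positive limit? Is the Hausdorff measure of $\clSpan$, in its dimension, finite and positive?
\end{problem}

The other problem of \citet{AMS}, on finite transducers between bottom words, concerns individual branches and is not addressed by the present method.

\end{document}
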